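\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[The contact process on evolving Galton--Watson trees]
{The extinction phase of the contact process\\ on Galton--Watson trees with evolving edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study the contact process on a Galton--Watson tree whose edges open and close independently, with connection probabilities and update speeds given by powers of the degrees of their endpoints. The model is due to Cardona-Tob\'on, Ortgiese, Seiler and Sturm, who identified its extinction phase for power-law offspring and the product kernel. We give necessary and sufficient conditions for global and for local extinction at small infection rates. They cover every supercritical offspring law, every kernel between the maximum and the product kernel, and slow as well as fast evolutions. The main upper bound adapts the hybrid technique of Jacob, Linker and M\"orters to trees, on which the local survival times of nearby vertices multiply. We also show that dynamical percolation with bounded expected degrees has an extinction phase on every graph and for all update speeds.}
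\end{quote}

\medskip
\noindent\emph{MSc Classification:} Primary 60K35; Secondary 05C80, 60K37.

\section{Introduction}

The purpose of this paper is to decide when a weak infection dies out on a random tree whose edges are available only part of the time. For static Galton--Watson trees the answer is known. The contact process has an extinction phase if and only if the offspring law has an exponential moment, by work of Huang and Durrett~\cite{HD} and of Bhamidi, Nam, Nguyen and Sly~\cite{BNNS}. The contact process on dynamical percolation was introduced by Linker and Remenik~\cite{LR}, see also \cite{HUVV,SS,DM}. We consider the inhomogeneous version proposed by Cardona-Tob\'on, Ortgiese, Seiler and Sturm~\cite{COSS}, which consists of
\begin{itemize}[leftmargin=*]
\item a supercritical \emph{Galton--Watson tree} with offspring variable $\zeta$;
\item a stationary \emph{edge dynamics}, in which an edge between a vertex of large degree $n$ and a vertex of bounded degree is resampled at rate $v\asymp n^{\eta}$ and is open with probability $p\asymp n^{-\alpha}$;
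\item a \emph{contact process}, which recovers at rate one and crosses open edges at rate $\lambda$.
\end{itemize}

The authors of \cite{COSS} give a sufficient condition for extinction on general graphs, and prove strong survival at all rates for sufficiently heavy stretched exponential tails. This settles the case of power-law offspring and a product kernel. Their extinction criterion works by excluding local survival at each single vertex. To our knowledge, no extinction result that benefits from the dynamics was available when vertices of large degree do survive locally, and the phase diagram for other kernels was incomplete. We resolve both questions.

The following heuristics explain the answer. An infected vertex of degree $n$ keeps about $\lambda np$ neighbours infected. After it recovers, the infection can come back in two ways. A proportion $1/(1+v)$ of these neighbours have not had their edge resampled since they were infected, and each of them reinfects the vertex with probability about $\lambda/(1+v)$. We call this \emph{retention}. The others need the edge to be open afresh, and succeed with probability about $\lambda p$. We call this \emph{reconnection}. The expected number of reinfections is therefore of order $\lambda^2nq$, where
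\[
q=p\big(p+(1+v)^{-2}\big).
\]
We write $nq\asymp n^\beta$. If $\beta>0$ the vertex holds the infection for a time $\exp(c\,n^\beta)$. The next vertex of degree $n$ is at distance about $\log(1/\P(\zeta=n))$, and the time needed to reach it is exponential in this distance. So \emph{indirect spreading} through vertices of low degree should succeed for all $\lambda$ exactly when $\zeta^\beta$ has no exponential moment. If $\beta\le0$ there is no local survival, and the only remaining strategy is \emph{direct spreading} between adjacent vertices of comparable degree.

It is the extinction half of this picture that is hard. On a tree the infection keeps returning through the same edges, and the survival times of nearby vertices multiply. A score that adds up contributions of single vertices does not reflect this. The recursion of \cite{BNNS} does reflect it, but it waits until all subtrees of a vertex are healthy. That takes time $\exp(c\,np)$, which is far too long when $\alpha,\eta>0$. Our proofs go as follows.
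\begin{itemize}[leftmargin=*]
\item \emph{Survival} follows from a chain of stars, as in \cite{HD,COSS}. An expansion property of the graphical construction gives the exact order of the logarithm of the local survival time at all speeds.
\item \emph{Extinction} rests on the idea behind the upper bounds of Jacob, Linker and M\"orters~\cite{JLM24} for scale-free networks with vertex updating. They reveal edges only when the infection tries them, declare a vertex \emph{saturated} and forbid its recovery while reinfection is likely, and combine this with a separate local analysis of the weak parts of the graph. We make the distinction between weak and strong recursively, for whole subtrees. A strong subtree keeps its parent saturated for as long as it is active. A weak subtree is explored locally, ahead of time, and keeps its parent saturated only until its last reinfection. Where \cite{JLM24} concludes with a global supermartingale, we conclude with a renewal computation. The result is Theorem~\ref{thm:hybrid}.
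\end{itemize}
Two ingredients of the last argument have precedents for static trees. The product formula for the mean duration of an excursion is used in \cite{BNNS}, and Nguyen and Sly~\cite{NS} gain a second power of $\lambda$ by classifying infections according to their future.

\section{Main result}

Let $G=(V,E)$ be a countable graph with a root $o$, and let each edge $e$ have a connection probability $p_e\in(0,1]$ and a speed $v_e\ge0$. The graphical construction consists of the following independent objects.
\begin{enumerate}
\item For each vertex, a Poisson process of \emph{recovery marks} of rate $1$.
\item For each edge, a Poisson process of \emph{arrows} of rate $\lambda>0$.
\item For each edge $e$, a Poisson process of \emph{updates} of rate $v_e$. At time zero and at each update the edge is declared \emph{open} with probability $p_e$ and \emph{closed} otherwise, independently of everything else.
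\end{enumerate}
An infection path runs forward in time, avoids recovery marks, and makes finitely many jumps, each across an open edge at the time of one of its arrows. Let $X_t$ be the set of vertices reached at time $t$ by infection paths from $(o,0)$. The process \emph{survives} if $X_t\neq\emptyset$ for all $t$, and \emph{survives strongly} if $o\in X_t$ for arbitrarily large $t$. We write $\lambda_1\le\lambda_2$ for the infima of the rates at which these events have positive probability. We also put
\[
\chi=\E\int_0^\infty|X_t|\de t,\qquad q_e=p_e\big(p_e+(1+v_e)^{-2}\big).
\]
If $\chi<\infty$ the process dies out almost surely.

Now let $G=\mathcal T$ be a Galton--Watson tree whose offspring variable satisfies $1<\E\zeta\le\infty$. An edge whose endpoints have degrees $n\ge m$ in $\mathcal T$ gets the parameters $p(n,m)\in(0,1]$ and $v(n,m)>0$, and we extend both functions symmetrically. We assume that for some $\alpha\ge0$, $\sigma\in[0,1]$ and $\eta\in\mathbb R$,
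\begin{equation}\label{kernel}
p(n,m)\asymp n^{-\alpha}m^{-\alpha\sigma},\qquad v(n,m)\asymp n^{\eta}\qquad\text{for all }n\ge m\ge1.
\end{equation}
The case $\sigma=0$ is the \emph{maximum kernel} and $\sigma=1$ is the \emph{product kernel}. With $\eta_+=\max\{\eta,0\}$ define
\[
\beta=1-\alpha-\min\{\alpha,2\eta_+\},\qquad \delta=1-\alpha(1+\sigma).
\]
The critical values are taken with the tree fixed.

\begin{theorem}\label{thm:main}
Almost surely on the event that $\mathcal T$ is infinite, the following holds.
\begin{itemize}
\item[(a)] Suppose $\beta>0$.
\begin{itemize}
\item[(i)] If $\E\exp(c\,\zeta^\beta)<\infty$ for some $c>0$, then $\lambda_2\ge\lambda_1>0$.
\item[(ii)] Otherwise $\lambda_1=\lambda_2=0$.
\end{itemize}
\item[(b)] Suppose $\beta\le0$. Then $\lambda_2>0$, and
\begin{itemize}
\item[(i)] if $\sup_{n\ge1} n^{\delta}\,\P(\zeta\ge n)<\infty$, then $\lambda_1>0$;
\item[(ii)] otherwise $\lambda_1=0$.
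\end{itemize}
\end{itemize}
\end{theorem}

The case $\alpha\ge1$ is a consequence of a result that needs no assumption on the graph or on the speeds.

\begin{theorem}\label{thm:bounded}
Let $G$ be any countable graph, let the speeds $v_e\ge0$ be arbitrary, and suppose $\sum_{e\ni x}p_e\le K$ for all vertices $x$. Then $\chi\le\ee$ for all $\lambda\le1/(2\ee K)$.
\end{theorem}

\begin{remark}
The speed affects the criterion only in the window $0\le\eta\le\alpha/2$, in which $\beta$ falls from $1-\alpha$ to $1-2\alpha$. For $p\equiv1$ we recover the theorem of \cite{HD,BNNS}. The limit of infinite speed is the degree-penalized contact process of Bartha, Komj\'athy and Valesin~\cite{BKV}, where the exponent $1-2\alpha$ and, for the maximum kernel, the exponent $\delta=1-\alpha$ already appear.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} includes all boundary cases. If $\zeta$ has a power-law tail and finite mean, it says that $\lambda_1>0$ if and only if $\alpha\ge\max\{\frac12,1-2\eta_+\}$, whatever the value of $\sigma$. We do not address whether positive critical values are finite or distinct.
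\end{remark}

\begin{remark}
Theorem~\ref{thm:bounded} applies to dynamical long-range percolation~\cite{SS} on $\mathbb Z^d$ with any summable kernel. The choice $v\equiv0$ gives an extinction phase on almost every static long-range percolation graph with summable kernel, in every dimension. For $d=1$ and sufficiently fast decay of the kernel this was shown in \cite{Can,JLMo,GHLM}.
\end{remark}

Section~\ref{sec:survival} proves the survival statements (a)(ii) and (b)(ii). In Section~\ref{sec:upper} we state three general upper bounds and deduce the remaining claims from them. These bounds are proved in Section~\ref{sec:proofs}.

\subsubsection*{Notation}
We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants. Constants $c,C$ may change from line to line. In Section~\ref{sec:survival} they may depend on $\lambda$, and elsewhere they do not. A vertex of $\mathcal T$ other than the root has degree distributed as $D=\zeta+1$.

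\section{Survival}\label{sec:survival}

By monotonicity we may fix $\lambda\in(0,1]$. On the event that $\mathcal T$ is infinite its generation sizes tend to infinity. Hence any property that the subtree of a non-root vertex has with positive probability is, almost surely on this event, a property of the subtree of some vertex.

Let $O(e,t)$ be the event that the edge $e$ has an update in $[t,t+\frac12]$, that its first arrow after $t+\frac12$ comes before $t+1$, and that $e$ is open at the time of this arrow. This event depends only on the graphical construction in $[t,t+1]$, and
\begin{equation}\label{O}
\P(O(e,t))=p_e(1-\ee^{-v_e/2})(1-\ee^{-\lambda/2}).
\end{equation}
There is a \emph{relay} at time $t$ along a path $z_0,\dots,z_r$ if $O(\{z_{i-1},z_i\},t+i)$ occurs for $1\le i\le r$, and $z_i$ has no recovery mark in $[t+i,t+i+2]$ for $0\le i\le r$. A relay depends only on the construction in $[t,t+r+2]$. If it occurs and $z_0$ is infected at some time in $[t,t+1]$, then $z_r$ is infected throughout $[t+r+1,t+r+2]$.

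\subsection{Local survival}

Suppose $\beta>0$. Choose $k_0$ with $b:=\E[\zeta;\zeta\le k_0]>1$, put $\eps=\frac12\P(\zeta\le k_0)$, and call a vertex \emph{small} if it has at most $k_0$ children. For a large integer $n$, a \emph{hub} is a non-root vertex with exactly $n$ children, at least $\eps n$ of which are small and different from the first child. These children are its \emph{satellites}.

Let $h=1$ if $\alpha\le2\eta_+$, and $h=1/\lceil n^{\eta_+}\rceil$ otherwise. By \eqref{kernel}, in both cases every edge $e$ from a hub to a satellite satisfies
\begin{equation}\label{h}
h^2p_e\max\{p_e,\ee^{-2hv_e}\}\ge c\,n^{\beta-1}.
\end{equation}
Cut time into \emph{slots} of length $h$, and each slot into $\ell$ equal \emph{cells}. A hub $x$ is \emph{lit} in a slot if it is infected throughout at least $\ell/2$ of its cells.

Let $I$ be the slot preceding a slot $I'$, and let $B$ and $B'$ be unions of cells of $I$ and $I'$, respectively. A satellite $y$ \emph{bridges} $(B,B')$ if it has no recovery mark in $I\cup I'$, and both $B$ and $B'$ contain an arrow of $\{x,y\}$ at which this edge is open. We call $I'$ \emph{safe} for $x$ if
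\begin{itemize}
\item every pair $(B,B')$ consisting of at least $\ell/2$ and at least $\ell/8$ cells, respectively, is bridged by some satellite, and
\item $x$ has at most $\ell/8$ recovery marks in $I'$.
\end{itemize}

\begin{lemma}\label{lem:local}
There is $c_0>0$ such that for all large $n$ one can choose $\ell$ with the following properties. The slot $I'$ is safe for $x$ with probability at least $1-\exp(-c_0n^\beta)$. If $x$ is lit in $I$ and $I'$ is safe for $x$, then $x$ is lit in $I'$.
\end{lemma}

\begin{proof}
An edge $e$ is open at two given times at distance $u\le2h$ with probability
\[
p_e\big(\ee^{-uv_e}+(1-\ee^{-uv_e})p_e\big)\ge p_e\max\{p_e,\ee^{-2hv_e}\}.
\]
Apply this to the first arrows in $B$ and in $B'$. By \eqref{h}, a given satellite bridges a given pair with probability at least
\[
\ee^{-2}(1-\ee^{-\lambda h/2})(1-\ee^{-\lambda h/8})\,p_e\max\{p_e,\ee^{-2hv_e}\}\ge c\,n^{\beta-1}.
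\]
Satellites are independent, so the pair is not bridged with probability at most $\exp(-c_1n^\beta)$, where $c_1>0$ does not depend on $\ell$. There are at most $4^\ell$ pairs. Take $\ell=\lfloor c_1n^\beta/4\rfloor$. The probability that $I'$ is not safe is then at most $4^\ell\exp(-c_1n^\beta)+\exp(\ee-1-\ell/8)$, which gives the first claim.

For the second claim let $B$ be the union of the cells of $I$ throughout which $x$ is infected. Let $B'$ be the union of the cells of $I'$ in which $x$ is never infected. This pair is not bridged, so $B'$ has fewer than $\ell/8$ cells. The hub is infected throughout a cell if it is infected at some time in the preceding cell and neither cell contains one of its recovery marks. This excludes at most $1+\ell/8+2\ell/8\le\ell/2$ cells of $I'$.
\end{proof}

\subsection{Indirect spreading}

\begin{proposition}
If $\beta>0$ and $\E\exp(c\,\zeta^\beta)=\infty$ for all $c>0$, then almost surely on the event that $\mathcal T$ is infinite the process survives strongly with positive probability.
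\end{proposition}

\begin{proof}
By assumption $\log(1/\P(\zeta=n))=o(n^\beta)$ along a sequence $n\to\infty$. We only consider large $n$ in this sequence. A non-root vertex is then a hub with probability at least $\frac12\P(\zeta=n)$. Choose $r\ge2$ with $r=o(n^\beta)$ and $\frac12b^{r-1}\P(\zeta=n)>1$.

The \emph{successors} of a hub are the hubs $r$ generations below it that descend from its first child, with all $r-1$ intermediate vertices small. Being a hub is independent of the subtree of the first child. Iterated successors therefore form a Galton--Watson process, which is supercritical by the choice of $r$. So an infinite $\mathcal T$ almost surely contains hubs $x_0,x_1,\dots$, each a successor of the previous one. Fix such a tree. We restrict the infection to the ray from $o$ through these hubs together with their satellites, which is a graph of bounded degree.

Let $R$ be the distance from $o$ to $x_0$. Put $T=\lceil\exp(c_0n^\beta/2)\rceil$ and $t_j=R+2+(j+1)T$ for $j\ge-1$. For $i,j\ge0$ with $i+j$ even, call $(i,j)$ \emph{good} if the following holds, where conditions on $x_{-1}$ are omitted.
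\begin{enumerate}
\item All edges from $x_{i-1},x_i,x_{i+1}$ to their satellites have an update in $[t_{j-1},t_j-1]$.
\item All slots in $[t_j,t_{j+1}]$ are safe for these three hubs.
\item Within $[t_j,t_{j+1}]$ there are relays from $x_i$ to $x_{i-1}$ and from $x_i$ to $x_{i+1}$.
\end{enumerate}
By \eqref{kernel} and \eqref{O}, a relay between consecutive hubs at a given time has probability at least $c^rn^{-C}=\exp(-o(n^\beta))$. Relays in disjoint time intervals are independent. The three conditions thus fail with probabilities at most
\[
3n\exp\big(-c\,n^{-|\eta|}(T-1)\big),\qquad \frac{3T}{h}\,\ee^{-c_0n^\beta},\qquad 2\big(1-\ee^{-o(n^\beta)}\big)^{\lfloor T/(r+2)\rfloor},
\]
all of which tend to zero. By Lemma~\ref{lem:local}, if $x_i$ is lit in the slot ending at $t_j$ and $(i,j)$ is good, then $x_{i\pm1}$ are lit in the slot ending at $t_{j+1}$.

Thanks to (1), goodness of $(i,j)$ is determined by the construction in $[t_{j-1},t_{j+1}]$, on the path from $x_{i-1}$ to $x_{i+1}$ and the satellites of these three hubs. So the range of dependence is bounded uniformly in $n$. By \cite{LSS}, for large $n$ the good sites dominate independent site percolation with density as close to one as we like.

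Consider this independent percolation, with oriented steps $(i,j)\to(i\pm1,j+1)$ in the half-plane $i\ge0$. The pairs of sites $\{(2a,2j),(2a+1,2j+1)\}$, $0\le a\le j$, form a copy of ordinary oriented site percolation, which percolates at high density~\cite{Dur}. Hence there is an infinite path from $(0,0)$ with some probability $\vartheta>0$. A forward path from $(0,0)$ to level $2j$ and a backward path from $(0,2j)$ to level $0$ must share a site. By the Harris inequality $(0,0)$ is connected to $(0,2j)$ with probability at least $\vartheta^2$. By Fatou's lemma this happens for infinitely many $j$ with probability at least $\vartheta^2$.

With positive probability there is a relay from $o$ to $x_0$ at time $0$, and $x_0$ has no recovery mark in $[t_{-1},t_0]$. This event is independent of the good sites, and it makes $x_0$ lit in the slot ending at $t_0$. So with positive probability $x_0$ is infected at arbitrarily large times. At any stopping time, a relay from $x_0$ to $o$ has a fixed positive conditional probability. The conditional Borel--Cantelli lemma now gives strong survival.
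\end{proof}

\subsection{Direct spreading}

\begin{proposition}
If $\beta\le0$ and $\sup_n n^\delta\P(\zeta\ge n)=\infty$, then almost surely on the event that $\mathcal T$ is infinite the process survives with positive probability.
\end{proposition}

\begin{proof}
The assumptions force $\delta>0$, hence $\alpha<1$ and $\eta>0$. In particular the speeds are bounded below. Summing over dyadic intervals shows that $n^\delta\P(n\le\zeta<2n)$ is unbounded too. Call a non-root vertex \emph{large} if its number of children lies in $[n,2n)$. For an edge $e$ between large vertices, \eqref{O} gives $\P(O(e,t))\ge c\,n^{\delta-1}$. We thin these events independently so that equality holds.

Let $x$ be a large vertex that is infected at a time $t_x$. If $x$ has no recovery mark in $[t_x,t_x+1]$, we select each large child $y$ for which the thinned event $O(\{x,y\},t_x)$ occurs. Such a child is infected at the time $t_y\ge t_x+\frac12$ of the corresponding arrow, and we repeat the step from there. The time $t_y$ is independent of the recovery marks of $y$ and of the construction below $y$. Averaged over the tree, the selected vertices therefore form a Galton--Watson process with mean at least
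\[
\ee^{-1}\,n\,\P(n\le\zeta<2n)\,c\,n^{\delta-1}.
\]
For suitable $n$ this exceeds one. So with positive probability the subtree of a non-root vertex $x$ is such that the selection, started from $x$ at any fixed time, continues forever with positive probability. An infinite $\mathcal T$ almost surely contains such a vertex, and a relay carries the infection from $o$ to it.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We state the upper bounds for finite graphs. The process on an infinite graph is the increasing limit of its restrictions to finite subgraphs, with the edge parameters unchanged, so the bounds pass to the limit. The first bound ignores the speeds and is the right one for slow evolutions.

\begin{theorem}\label{thm:slow}
For every finite graph and all speeds,
\[
\chi\le\sum_{A}\prod_{e\in A}2\lambda p_e,
\]
where $A$ ranges over the subtrees containing $o$ and the product is over the edges of $A$.
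\end{theorem}

The second bound covers fast evolutions without local survival. We write $[o,x]$ for the set of edges on the path from $o$ to $x$.

\begin{theorem}\label{thm:fast}
For $v_0,K>0$ there is $\lambda_0>0$ with the following property. On every finite tree with $v_e\ge v_0$ for all $e$ and $\sum_{e\ni x}q_e\le K$ for all $x$, and for every $\lambda\le\lambda_0$,
\[
\E\int_0^\infty\one\{x\in X_t\}\de t\le4\prod_{e\in[o,x]}8\lambda p_e\qquad\text{for all vertices }x.
\]
\end{theorem}

The third bound is the main one, as it allows fast evolution and local survival together. For a non-root vertex $y$ of a tree, $p_y$ and $q_y$ denote the parameters of the edge to its parent.

\begin{theorem}\label{thm:hybrid}
For $v_0>0$ there is $C_*<\infty$ with the following property. Take a finite tree with $v_e\ge v_0$ for all $e$, and let $\lambda\le v_0$. Define scores from the leaves upwards by
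\begin{equation}\label{score}
S_x=2\prod_{y}\big(1+C_*\lambda^2q_yS_y\big)+C_*\lambda\sum_yp_yS_y\prod_{z\ne y}\big(1+C_*\lambda^2q_zS_z\big),
\end{equation}
where $y$ and $z$ range over the children of $x$. Then $\chi\le S_o$.
\end{theorem}

Two features of \eqref{score} matter. The products contain $q$ rather than $p$, which produces the exponent $\beta$. And the right side is affine in each $S_y$, so the recursion closes in expectation.

\subsection*{Application of Theorem~\ref{thm:slow} to bounded expected degrees}

Let $Z_x^{(k)}$ be the sum in Theorem~\ref{thm:slow}, taken over the subtrees rooted at $x$ of depth at most $k$. Then $Z_x^{(0)}=1$. Splitting a subtree at its root gives
\begin{equation}\label{Z}
Z_x^{(k+1)}\le\prod_{y\sim x}\big(1+2\lambda p_{\{x,y\}}Z_y^{(k)}\big).
\end{equation}
If all $Z^{(k)}_y\le\ee$ and $\lambda\le1/(2\ee K)$, the right side is at most $\exp(2\lambda K\ee)\le\ee$. This proves Theorem~\ref{thm:bounded}. By \eqref{kernel} a vertex of degree $n$ in $\mathcal T$ has $\sum_{e\ni x}p_e\le Cn^{1-\alpha}$. So Theorem~\ref{thm:main} follows for $\alpha\ge1$, in which case $\beta,\delta\le0$.

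\subsection*{Application of Theorems~\ref{thm:slow} and~\ref{thm:hybrid} to the case $\beta>0$}

Assume $\E\exp(cD^\beta)<\infty$ for some $c>0$. First let $\eta\le0$, so that $\beta=1-\alpha$. Define $Z_x^{(k)}$ as above, but using only descendants of $x$. Then \eqref{Z} holds with the product over the children. For non-root $x$ the mean $z_k=\E Z^{(k)}_x$ satisfies
\[
z_{k+1}\le\E\exp\big(C\lambda z_kD^{\beta}\big),
\]
because the subtrees of the children are independent and $p(n,m)\le Cn^{-\alpha}$ for all $n,m$. By dominated convergence, for small $\lambda$ the bound $z_k\le2$ propagates. Hence $\sup_kZ^{(k)}_x$ is almost surely finite for the finitely many children of $o$, and therefore for $o$. Theorem~\ref{thm:slow} gives $\chi<\infty$ for almost every tree.

Now let $\eta>0$. The speeds are bounded below, and every edge at a vertex of degree $n$ has $q_e\le Cn^{\beta-1}$. Let $S^{(k)}_x$ be the score of $x$ when the tree is cut $k$ generations below $x$. It equals $2$ for $k=0$ and is nondecreasing in $k$. For non-root $x$ its mean $s_k$ satisfies
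\[
s_{k+1}\le\E\Big[\big(2+C\lambda s_kD\big)\exp\big(C\lambda^2s_kD^\beta\big)\Big].
\]
For small $\lambda$ the bound $s_k\le3$ propagates. As before $\sup_kS_o^{(k)}<\infty$ almost surely, and Theorem~\ref{thm:hybrid} gives $\chi<\infty$. This proves Theorem~\ref{thm:main}(a)(i).

\subsection*{Application of Theorem~\ref{thm:fast} to the case $\beta\le0$}

We may assume $\alpha<1$. Then $\beta\le0$ forces $\eta>0$ and $\alpha\ge\frac12$. The speeds are bounded below, and a vertex $x$ of degree $n$ has $\sum_{e\ni x}q_e\le Cn^\beta\le C$. So Theorem~\ref{thm:fast} applies to every realisation of $\mathcal T$.

Removing recovery marks only helps the infection, hence
\[
\P\big(o\in X_t\text{ for some }t\in[k,k+1]\big)\le\ee^2\,\P\big(o\in X_t\text{ for all }t\in[k+1,k+2]\big).
\]
For $\lambda\le\lambda_0$ the sum over $k$ of the right side is at most $4\ee^2$. By the Borel--Cantelli lemma, $\lambda_2\ge\lambda_0$.

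Now assume also that $\P(D\ge n)\le Cn^{-\delta}$. We claim that for some $u>0$ and $C_1<\infty$,
\begin{equation}\label{master}
n\,\E\big[p(n,D)D^u\big]\le C_1n^u\qquad\text{for all }n\ge1.
\end{equation}
By \eqref{kernel} the left side is at most a constant multiple of
\[
n^{1-\alpha}\,\E\big[D^{u-\alpha\sigma};D\le n\big]+n^{1-\alpha\sigma}\,\E\big[D^{u-\alpha};D>n\big].
\]

\noindent{\bf (1) The case $\delta\le0$.} Take $u=1-\alpha$. The two expectations are at most $1$ and $n^{1-2\alpha}$. The sum is then at most $n^u+n^{u+\delta}$.

\smallskip
\noindent{\bf (2) The case $\delta>0$.} Since $\alpha\ge\frac12$ we have $\sigma<1$, and we take $u\in(1-\alpha,1-\alpha\sigma)$. Then $u-\alpha<\delta<u-\alpha\sigma$. Summing over dyadic intervals bounds the two expectations by $Cn^{u-\alpha\sigma-\delta}$ and $Cn^{u-\alpha-\delta}$. Both terms are then at most $Cn^u$.

\smallskip
Iterating \eqref{master} and using $D^u\ge1$, we find that, given that the root has degree $n$,
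\[
\E\sum_{x\text{ in generation }k}\ \prod_{e\in[o,x]}8\lambda p_e\le(8\lambda C_1)^kn^u.
\]
For small $\lambda$ this is summable in $k$, so $\chi<\infty$ for almost every tree. This completes the proof of Theorem~\ref{thm:main}, given the three upper bounds.

\section{Proof of Theorems~\ref{thm:slow}, \ref{thm:fast} and~\ref{thm:hybrid}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:slow}}

We saturate both vertices and edges, in a way that makes the upper bound reversible. A state is a pair $(\omega,A)$, where $\omega\in\{0,1\}^E$ and $A$ is a subtree containing $o$ with $\omega_e=1$ on all its edges. Initially $\omega$ is the true edge configuration and $A=\{o\}$. The state changes as follows.
\begin{itemize}[leftmargin=*]
\item At an update of an edge $e$ outside $A$, the value $\omega_e$ is set to the new state of $e$. Updates of edges of $A$ are ignored.
\item At an arrow of an edge $e$ with $\omega_e=1$ and exactly one endpoint in $A$, the edge and its other endpoint are added to $A$.
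\item At a recovery mark of a leaf $x\ne o$ of $A$, the leaf and its edge are removed. At a recovery mark of $o$ when $A=\{o\}$, the process is killed. All other recovery marks are ignored.
\end{itemize}
Up to the killing time every open edge has $\omega_e=1$ and every infected vertex belongs to $A$, since each transition preserves these properties. At the killing time the infection is extinct.

Let $\mu$ be the product Bernoulli law with parameters $p_e$, let $|A|$ be the number of edges of $A$, and put $\pi(\omega,A)=\mu(\omega)\lambda^{|A|}$. Apart from the killing, all transitions are in detailed balance with $\pi$. The restriction $\pi_0$ of $\pi$ to the states with $A=\{o\}$ is the initial law. Hence the generator $\mathcal Q$ of the killed chain satisfies $\pi\mathcal Q=-\pi_0$, and
\[
\int_0^t\pi_0\,\ee^{s\mathcal Q}\de s=\pi-\pi\,\ee^{t\mathcal Q}\le\pi .
\]
So the expected time spent in any state is at most its $\pi$-measure. Summing over $\omega$ gives $\chi\le\sum_A(|A|+1)\prod_{e\in A}\lambda p_e$, and $|A|+1\le2^{|A|}$. \qed

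\subsection{Proof of Theorem~\ref{thm:fast}}

\subsection*{Watching an edge}
We use the wait-and-see coupling of \cite{JLM19,JLM22}, with the terminology of \cite{JLM24}. We give it in a form that also serves the next proof. The updates of an edge $e$ cut time into periods. Give each period a sequence of independent Bernoulli$(p_e)$ coins, the first of which is the true state of $e$ in that period.

An edge is \emph{watched} during certain time intervals, which are chosen in increasing order on the basis of what has been observed. It is either \emph{clogged} or \emph{clear}, and initially it is clogged. While it is watched, the following rules apply.
\begin{itemize}[leftmargin=*]
\item At an arrow of a clogged edge we look at the first unused coin of the current period. If it is a success, the arrow is a \emph{contact} and the edge becomes clear.
\item Every arrow of a clear edge is a contact.
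\item An update makes the edge clogged.
\end{itemize}
We never stop watching a clear edge. Then \emph{every arrow of a watched open edge is a contact}, because the first watched arrow of an open period uses the first coin. Moreover each coin is new when it is used. So, whatever has been observed before, a watched clogged edge has a contact and clears at rate $\lambda p_e$, and a clear edge has contacts at rate $\lambda$ and clogs at rate $v_e$.

\subsection*{The score}
Define $Y_t$ by $Y_0=\{o\}$ and these rules. An edge is watched while it is clear or has an endpoint in $Y$. A contact with an endpoint in $Y$ puts both endpoints in $Y$. A recovery mark removes its vertex from $Y$. Then $X_t\subseteq Y_t$, and $Y$ together with the set of clear edges is a finite Markov chain. Let $\mathcal L$ be its generator.

We use a vertex score of the kind found in \cite{JLM22,COSS}. Let $N_x$ be the number of clear edges at $x$, and let $Q_x$ and $R_x$ be the sums of $\lambda/v_e$ and of $\lambda/v_e^2$ over these edges. Put
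\[
m_x=\begin{cases}1+2R_x&\text{if }x\in Y,\\ 2Q_x+2R_x&\text{if }x\notin Y.\end{cases}
\]
By the assumptions we can choose $\lambda_0=\lambda_0(v_0,K)$ so that for $\lambda\le\lambda_0$ and all $x$,
\[
2\lambda\le v_0^2,\qquad \sum_{e\ni x}\frac{2\lambda^2p_e}{v_e^2}\le\frac12,\qquad\sum_{e\ni x}(4\lambda p_e)^2\le\frac14 .
\]
If $x\in Y$, then recovery contributes $2Q_x-1$ to $\mathcal Lm_x$, updates contribute $-2Q_x$, and the clearing of edges contributes at most $\frac12$. If $x\notin Y$, then contacts on clear edges contribute at most $\lambda N_x$ and updates at most $-2\lambda N_x$. In addition, the clearing of an edge $e$ from a neighbour in $Y$ raises $m_x$ by at most $1+2\lambda/v_e^2\le2$. In both cases
\[
\mathcal Lm_x\le-\tfrac12\one\{x\in Y\}+2\lambda\sum_{y\sim x}p_{\{x,y\}}\one\{y\in Y\}.
\]
Fix $t$ and let $f(x)=\E\int_0^t\one\{x\in Y_s\}\de s$. Since $m_x\ge0$, Dynkin's formula yields
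\[
f(x)\le2\cdot\one\{x=o\}+4\lambda\sum_{y\sim x}p_{\{x,y\}}f(y).
\]
Suppose $f(y)\le8\lambda p_yf(x)$ for all children $y$ of $x$. Then the children contribute at most $\frac12f(x)$ to the right side. It follows that $f(x)\le8\lambda p_xf(x')$ if $x$ has parent $x'$, and $f(x)\le4$ if $x=o$. Induction from the leaves, followed by $t\to\infty$, proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}

In this proof constants depend only on $v_0$. We cover the times at which a vertex $x$ is infected by \emph{saturation periods}. Their lengths will have a law that depends only on $x$. We write $H_x$ for a variable with this law and put $M_x=\E H_x^2$. The construction and the definition of these laws proceed together, by induction from the leaves. The edge from a vertex $y$ to its parent is called
\[
\emph{weak}\ \text{ if }\lambda^2q_yM_y\le1,\qquad\emph{strong}\ \text{ otherwise.}
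\]

\subsection*{The stochastic upper bound}
We explore the graphical construction with two procedures that call each other. Each Poisson process is read from left to right, and no stretch of it is read twice. Different vertices and edges may have been read up to different times.

\smallskip
\noindent\emph{An episode of the edge $e$ from $x$ to its child $y$.} It begins at a time $s$ at which $e$ has a contact and clears. We continue to watch $e$. At each contact, starting with the one at $s$, we check whether it lies in a saturation period of $y$ that has already been constructed. If not, we construct a saturation period of $y$ beginning at this contact, completely, before going on. The episode ends at the first time $s+L$ at which $e$ is clogged and which lies in none of these periods. We denote the time of its last contact by $s+\Delta$, so $0\le\Delta\le L$.

\smallskip
\noindent\emph{A saturation period of $x$ beginning at $s$.} We move a clock forward from $s$, according to the following rules.
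\begin{enumerate}[leftmargin=*,label=Rule (\arabic*):]
\item Each edge $e$ from $x$ to a child is watched whenever the clock is not inside one of its episodes. If it has a contact at such a time $t$, we construct an episode beginning at $t$, completely, before the clock moves on. This episode \emph{blocks} the interval $[t,t+L]$ if $e$ is strong, and $[t,t+\Delta]$ if $e$ is weak.
\item While the clock is inside an episode of a weak edge $e$, possibly one left over from an earlier period of $x$, we generate \emph{dummy} blocks at rate $\lambda p_e$ from auxiliary randomness. They start at the current time and have independent lengths with the law of $\Delta$.
\item The period ends at the first recovery mark $s+H$ of $x$ that is not blocked. We say that $x$ is \emph{saturated} during $[s,s+H)$.
\end{enumerate}
The exploration consists of one saturation period of the root, beginning at time $0$.

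Let us check that the laws do not depend on the past. Suppose that for each child $y$ of $x$ the length of a period has law $H_y$, conditionally on all that was read before the period was begun. Constructing that period reads nothing on the edge $e=\{x,y\}$. By the strong Markov property of the Poisson processes on $e$, the pair $(L,\Delta)$ of an episode then has a fixed law, conditionally on all that was read before the episode. At the beginning of a period of $x$, no block and no episode of a strong edge is in progress. Hence, up to the end of the period, the blocks of the different edges have the law of the following independent \emph{blocking processes}, which are also independent of the recovery marks of $x$.
\begin{itemize}[leftmargin=*]
\item For a strong edge, free intervals that are exponential with rate $\lambda p_e$ alternate with blocks distributed as $L$. All lengths are independent, and the process starts with a free interval.
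\item For a weak edge, blocks start at the points of a Poisson process of rate $\lambda p_e$ and have independent lengths distributed as $\Delta$. This is the purpose of Rule~(2).
\end{itemize}
So the length of the period has a fixed conditional law, which we call $H_x$. We show below that $M_x<\infty$, so the procedures terminate almost surely. Since $H_x$ is at least the waiting time for a recovery mark, $M_x\ge2$.

\begin{lemma}\label{lem:cover}
Almost surely, every vertex is saturated whenever it is infected.
\end{lemma}

\begin{proof}
This holds at time $0$, and saturation periods end at recovery marks. It remains to consider an arrow at time $t$ on an open edge $e$, from $x$ to its child $y$, with a saturated endpoint. If $x$ is saturated at $t$, then $e$ is watched at $t$, by Rule~(1) or within an episode. If $y$ is saturated at $t$, then $t$ lies in an episode, and again $e$ is watched. In both cases the arrow is a contact, and so it belongs to an episode, beginning at some time $s$. By the definition of an episode, $y$ is saturated at $t$. The vertex $x$ is saturated at $s$, and the interval $[s,s+\Delta]$ is blocked and contains $t$. So $x$ is saturated at $t$ as well.
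\end{proof}

\subsection*{The length of an episode}

\begin{lemma}\label{lem:episode}
An episode of the edge $e$ from $x$ to its child $y$ contains at most two saturation periods of $y$ on average. Moreover,
\[
\E L^2\le CM_y\qquad\text{and}\qquad\lambda p_e\,\E\Delta\le C\lambda^2q_eM_y.
\]
\end{lemma}

\begin{proof}
When a period of $y$ ends, the episode ends too unless $e$ is clear. In that case we wait for an exponential time $E$ of rate $\lambda+v_e$. Then an update ends the episode, or, with probability $\lambda/(\lambda+v_e)\le\frac12$, a contact begins a new period. So $L$ is dominated by a sum of independent copies of $H_y+E$, with an independent geometric number of terms of mean two. This gives the first two claims, since $\E E^2\le2/v_0^2$ and $M_y\ge2$.

Measure time from the start of the episode. Let $0=\tau_0<\tau_1<\cdots$ be the times in the episode at which $e$ clears. Let $B_j$ be the time from $\tau_j$ to the last contact before $e$ clogs again. Bounding the last of these delays by their sum, we see that the conditional mean of $B_j$ given the past at $\tau_j$ is at most
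\[
\int_0^\infty\lambda t\,\ee^{-v_et}\de t=\lambda/v_e^2 .
\]
We have $\Delta\le\sum_j(\tau_j+B_j)$, and the times $\tau_j$, $j\ge1$, arrive at rate at most $\lambda p_e$ while the episode lasts. Therefore
\[
\E\Delta\le\frac\lambda{v_e^2}+\lambda p_e\,\E\int_0^L\Big(t+\frac{\lambda}{v_e^2}\Big)\de t\le C\lambda\big((1+v_e)^{-2}+p_eM_y\big).\qedhere
\]
\end{proof}

\subsection*{The blocking processes}
Let the blocking process of an edge $e$ start at time $0$ and run forever. Let $\gamma_e(t)$ be the probability that it does not block the time $t$.

\begin{lemma}\label{lem:monotone}
The function $\gamma_e$ is nonincreasing.
\end{lemma}

\begin{proof}
For a weak edge,
\begin{equation}\label{gammaweak}
\gamma_e(t)=\exp\big(-\lambda p_e\,\E[\Delta\wedge t]\big).
\end{equation}
Let $e$ be a strong edge from $x$ to its child $y$. Let $\mathcal C$ consist of $y$ and the descendants joined to $y$ by strong edges. For each $z\in\mathcal C$ record whether $z$ is saturated, whether the edge $e_z$ to its parent is clear, and the remaining time $\rho_z\ge0$ for which $z$ is blocked by weak edges. Regard $x$ as always saturated. By the description of the laws above, this record is distributed as the Markov process in which each $\rho_z$ decreases at unit speed until it reaches zero, and the following events occur at the times of independent Poisson processes.
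\begin{itemize}[leftmargin=*]
\item At rate $\lambda p_z$: if the parent of $z$ is saturated, then $e_z$ becomes clear and $z$ becomes saturated.
\item At rate $\lambda(1-p_z)$: if $e_z$ is clear, then $z$ becomes saturated.
\item At rate $v_{e_z}$: the edge $e_z$ becomes clogged.
\item At rate $\lambda p_{e'}$, for each weak edge $e'$ from $z$ to a child: if $z$ is saturated, then $\rho_z$ is replaced by $\max\{\rho_z,\Delta'\}$, where $\Delta'$ is an independent block length of $e'$.
\item At rate $1$: the vertex $z$ ceases to be saturated, provided $\rho_z=0$ and each child of $z$ in $\mathcal C$ is unsaturated and joined to $z$ by a clogged edge.
\end{itemize}
All these moves preserve the coordinatewise order in which saturated and clear are the larger values. The blocking process of $e$ is free exactly when the record is in its minimal state, which is also its initial state. A monotone Markov process started in its minimal state is stochastically increasing in time. So the probability of that state is nonincreasing.
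\end{proof}

Put $g_e=1/\gamma_e(\infty)\ge1$ and $J_e=\int_0^\infty(\gamma_e(t)-\gamma_e(\infty))\de t$. Let $r_e$ be the long-run number of blocks that start per unit of time.

\begin{lemma}\label{lem:edge}
There is a constant $C_2$ such that every edge $e$ from a vertex to its child $y$ satisfies
\[
g_e^2\le1+C_2\lambda^2q_eM_y,\qquad g_e^2J_e\le C_2\lambda p_eM_y,\qquad g_er_e\le C_2\lambda p_e .
\]
\end{lemma}

\begin{proof}
Write $a=\lambda p_e$. Let $e$ be weak. By \eqref{gammaweak} and Lemma~\ref{lem:episode}, $g_e^2\le\exp(C\lambda^2q_eM_y)$. As $\lambda^2q_eM_y\le1$, this gives the first bound and also $g_e\le C$. Further, $\gamma_e(t)-\gamma_e(\infty)\le a\,\E(\Delta-t)_+$, so $J_e\le\frac a2\E\Delta^2\le CaM_y$. Finally $r_e=a$.

Let $e$ be strong. Decomposing at the end of the first block gives, for $\theta>0$,
\[
\int_0^\infty\ee^{-\theta t}\gamma_e(t)\de t=\frac1{\theta+a(1-\E\ee^{-\theta L})}.
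\]
We expand at $\theta=0$, using Lemma~\ref{lem:monotone} and monotone convergence, and find
\[
g_e=1+a\,\E L,\qquad g_e^2J_e=\tfrac a2\,\E L^2 .
\]
The second bound now follows from Lemma~\ref{lem:episode}. For the first, $g_e^2\le2+2a^2\E L^2\le 2+C\lambda^2q_eM_y$, and $1<\lambda^2q_eM_y$ because $e$ is strong. Finally $r_e=(1/a+\E L)^{-1}=a/g_e$.
\end{proof}

\subsection*{The recursion}
Fix a vertex $x$. Sums and products below run over the edges $e,e'$ from $x$ to its children. Let their blocking processes and the recovery marks of $x$ run forever. A time $t$ is free with probability $\gamma(t)=\prod_e\gamma_e(t)$, and at an unblocked recovery mark all blocking processes start afresh. This is a product of regenerative phenomena in the sense of Kingman~\cite{Kin}. The unblocked recovery marks thus form a renewal process with increments distributed as $H_x$ and with renewal density $\gamma$. Taking Laplace transforms,
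\[
\int_0^\infty\ee^{-\theta t}\,\P(H_x>t)\de t=\Big(\theta+\theta\int_0^\infty\ee^{-\theta t}\gamma(t)\de t\Big)^{-1}.
\]
By Lemma~\ref{lem:monotone} we have $0\le\gamma(t)-\gamma(\infty)\le\sum_e(\gamma_e(t)-\gamma_e(\infty))$. Hence $J=\int_0^\infty(\gamma(t)-\gamma(\infty))\de t$ is at most $\sum_eJ_e$. As $\theta\downarrow0$, the right side of the last display is $(\gamma(\infty)+\theta(1+J)+o(\theta))^{-1}$. We conclude that
\begin{equation}\label{moments}
\E H_x=\prod_eg_e,\qquad M_x=2(1+J)\prod_eg_e^2\le2\prod_eg_e^2+2\sum_eg_e^2J_e\prod_{e'\ne e}g_{e'}^2 .
\end{equation}
Take $C_*=2C_2$. Then \eqref{moments} and Lemma~\ref{lem:edge} give $M_x\le S_x<\infty$, by induction from the leaves.

It remains to count the saturation periods below $x$. Let $W$ be the total length of all periods constructed while constructing one period of $x$, including that period itself. We show by induction that the conditional mean of $W$, given all that was read before, is at most $S_x$.

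The number of episodes of an edge $e$ begun during the period is at most the number of its blocks begun during the period. By the renewal-reward theorem the latter has mean $r_e\E H_x$. Write $y(e)$ for the lower endpoint of $e$. By Lemma~\ref{lem:episode} and the induction hypothesis, each episode contributes at most $2S_{y(e)}$ to $W$ in conditional mean. By \eqref{moments}, the conditional mean of $W$ is therefore at most
\[
\prod_eg_e+2\sum_eg_er_eS_{y(e)}\prod_{e'\ne e}g_{e'}\le S_x .
\]
Here we used $g_e\le g_e^2$, Lemma~\ref{lem:edge} and $M_y\le S_y$. By Lemma~\ref{lem:cover}, $\int_0^\infty|X_t|\de t$ is at most the value of $W$ for the period of the root. Hence $\chi\le S_o$. \qed

\end{document}
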